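\documentclass[twoside,12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\PSL}{\textup{PSL}}
\newcommand{\PSU}{\textup{PSU}}
\newcommand{\PSp}{\textup{PSp}}
\newcommand{\diag}{\textup{diag}}

\begin{document}

\title[Generator numbers of UCS $p$-groups]
{The generator numbers of UCS $p$-groups with exponent $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite $p$-group is called UCS if it has exactly three characteristic
subgroups. For odd $p$, we ask for which $r$ there is a non-abelian
$r$-generator UCS $p$-group with exponent $p^2$. We show that, for every
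odd $p$, such groups exist for almost all $r$. When $r$ is prime we give an
arithmetic criterion for their existence. The criterion is always sufficient.
It is necessary if $p>r$ and, for each fixed $p$, for almost all primes $r$.
In particular, for almost all primes $r\equiv1\pmod4$, no such group exists
for a positive proportion of $p$. We also classify the groups with
five generators.
\end{abstract}

\maketitle
\centerline{2020 Mathematics subject classification: 20D15, 20C20, 20C33, 17A36}

\section{Introduction}

Following Taunt~\cite{T}, a group with exactly three characteristic subgroups
is called a UCS-group. Glasby, P\'alfy and Schneider~\cite{GPS} began the study
of UCS $p$-groups. Throughout this paper $p$ is an odd prime. A non-abelian
UCS $p$-group with exponent $p^2$ has order $p^{2r}$, where $r$ is its
generator number. We call the pair $(p,r)$ \emph{admissible} if such a group
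exists.

The main theorem of~\cite{GPS} classifies these groups for $r\leq4$. It also
shows that $(p,3k)$ and $(p,7k)$ are always admissible, and that $(p,5)$ is
admissible exactly when $p^5\equiv1\pmod{11}$. Further examples come from
affine groups; see \cite[Theorem~21]{GPS} and \cite[Section~6]{GRS}. Glasby,
Ribeiro and Schneider \cite[Theorem~1.2(d)]{GRS} proved that $(p,r)$ is
admissible if $r\equiv3\pmod4$ and $p>2(r-1)$. We know of no earlier
non-existence result with $r>5$.

For a prime $r$, let $C$ be the $r\times r$ permutation matrix of an $r$-cycle,
and set
\[
 \Delta_r=\prod_{j=2}^{r-1}\det(I-C-C^j).
\]
The factors of this non-zero integer were introduced in~\cite{GPS}.
We prove the following.

\begin{theorem}\label{main}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] Let $q\equiv3\pmod4$ be a prime power and let $k\geq1$. Then
$(p,kq)$ is admissible if $p\nmid q+1$, and $(p,k(q^2+q+1))$ is admissible if
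$p\nmid q$. Hence $(p,r)$ is admissible for all but $O_p(x/(\log x)^{1/4})$
integers $r\leq x$.
\item[(b)] Let $r$ be a prime. Each of the following conditions implies that
$(p,r)$ is admissible:
\begin{itemize}
\item[(i)] $r\equiv3\pmod4$ and $p\nmid r+1$;
\item[(ii)] $r=q^2+q+1$ for a prime power $q\equiv3\pmod4$ with $p\nmid q$;
\item[(iii)] $\gcd(p^r-1,\Delta_r)>1$.
\end{itemize}
If $p>r$, then $(p,r)$ is admissible if and only if one of them holds.
\item[(c)] There are only $O_p(x/(\log x)^2)$ primes $r\leq x$ such that
$(p,r)$ is admissible and none of \textup{(i)--(iii)} holds.
\item[(d)] For all primes $r\equiv1\pmod4$ outside a set of relative density
zero, the primes $p$ for which $(p,r)$ is not admissible have positive density.
\item[(e)] If $6\leq r\leq16$, then $(p,r)$ is admissible if and only if
$(p,r)\neq(3,13)$.
\item[(f)] The number of isomorphism classes of non-abelian $5$-generator UCS
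$p$-groups with exponent $p^2$ is $1$ if $p\equiv1\pmod{11}$, is $3$ if
$p\equiv3,4,5,9\pmod{11}$, and is $0$ otherwise.
\end{enumerate}
\end{theorem}

Part~(a) is proved in Section~\ref{proj}, parts~(b) and~(d) in
Section~\ref{large}, part~(c) in Section~\ref{fixed}, and parts~(e) and~(f) in
Section~\ref{small}. Taking $q=3$ and $q=7$ in~(a) gives parts (e)(i) and
(e)(iii) of \cite[Theorem~1]{GPS}. Since $|\Delta_5|=11^2$, part~(b) extends
the criterion (e)(ii) of that theorem from $r=5$ to every prime $r<p$.

As in~\cite{GPS}, the problem is to find irreducible linear groups whose natural
module is a quotient of its exterior square. In prime dimension a minimal such
group is solvable or simple. The solvable groups were described in~\cite{GPS},
and they account for condition~(iii). The simple groups were treated there only
in dimension~5, and they are our main subject. The groups $\PSL_2(q)$ and
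$\PSL_3(q)$ account for conditions~(i) and~(ii). To exclude the other simple
groups we use results that depend on the classification of finite simple
groups. The constructions do not depend on it.

The restrictions on $p$ in part~(b) cannot be removed. We show in
Theorem~\ref{examples} that $(3,71)$ and $(3,13)$ are not admissible, and that
$(11,43)$ is admissible although it satisfies none of (i)--(iii). We do not
determine all admissible pairs. In particular, we do not list the exceptions
in~(c), and we have no necessary condition for composite $r$.

\section{Solvable ESQ-groups of prime degree}\label{solv}

Let $K$ be a finite group. An \emph{invariant product} on a $K$-module $V$ is a
$K$-homomorphism $V\otimes V\to V$. As in~\cite{GPS}, $V$ is an
\emph{ESQ-module} if it is a quotient of $\Lambda^2V$, and the image of $K$ in
$\GL(V)$ is then an \emph{ESQ-group}. An irreducible module is ESQ if and only
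if it has a non-zero anti-commutative invariant product. The existence of such
a product is unaffected by extending the field. If $V$ is self-dual, these
products correspond to the invariant trilinear forms that are antisymmetric in
the first two arguments. Subgroups of ESQ-groups are ESQ-groups, and an
ESQ-group contains no scalar other than~$1$. We write $\F$ for the algebraic
closure of $\F_p$.

The next lemma collects \cite[Theorem~7]{GPS} and \cite[Theorem~1.1]{GRS}.

\begin{lemma}\label{red}
\textup{(a)} The pair $(p,r)$ is admissible if and only if $\GL_r(p)$ has an
irreducible ESQ-subgroup.

\textup{(b)} If $(p,r)$ is admissible, then so is $(p,kr)$ for all $k\geq1$.

\textup{(c)} Up to isomorphism, the non-abelian $r$-generator UCS $p$-groups
with exponent $p^2$ correspond bijectively to the $r$-dimensional
anti-commutative $\F_p$-algebras $L$ with non-zero product on which $\Aut(L)$
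is irreducible.
\end{lemma}

We call an irreducible ESQ-subgroup of $\GL_r(p)$ \emph{minimal} if all its
proper subgroups are reducible.

Let $r$ be an odd prime. Each factor $\det(I-C-C^j)$ is congruent to $-1$
modulo $r$, so $\Delta_r\neq0$. A prime $s$ divides $\Delta_r$ if and only if
the equations
\begin{equation}\label{rel}
 \xi^r=1,\qquad \xi+\xi^j=1
\end{equation}
have a solution in $\overline{\F}_s$ for some $j$ with $1<j<r$. Such a solution
has order exactly $r$. The following theorem recasts the analysis in
\cite[Theorems~16, 17 and~21]{GPS}; we include the short proof.

\begin{theorem}\label{solvable}
Let $r$ be an odd prime. If $\gcd(p^r-1,\Delta_r)>1$, then $(p,r)$ is
admissible. If $\gcd(p^r-1,\Delta_r)=1$, then every minimal irreducible
ESQ-subgroup of $\GL_r(p)$ is non-abelian simple and absolutely irreducible.
\end{theorem}

\begin{proof}
Let the prime $s$ divide $p^r-1$ and $\Delta_r$, and take $\xi$ and $j$ as
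in~\eqref{rel}. If $s\nmid p-1$, then $p$ has order $r$ modulo $s$, so $\xi$ and
$\xi^j$ are distinct powers of $p$. An element $\varepsilon$ of order $s$ in
$\F_{p^r}^\times$ acts irreducibly on $\F_{p^r}$ with eigenvalues
$\varepsilon^{p^i}$. By~\eqref{rel}, $\varepsilon$ is also an eigenvalue on the
exterior square, so this module is ESQ.

If $s\mid p-1$, choose a non-trivial additive character
$\psi\colon\F_s(\xi)\to\F_p^\times$. Let $V$ have basis $e_u$, for
$u\in\langle\xi\rangle$. The maps $e_u\mapsto\psi(ux)e_u$, for
$x\in\F_s(\xi)$, together with $e_u\mapsto e_{u\xi}$, generate an irreducible
group. It preserves the anti-commutative product with
$e_{u\xi}e_{u\xi^j}=e_u$ in which all other unordered pairs of basis vectors
have product zero. This proves the first assertion.

Now let $K$ be a minimal irreducible ESQ-subgroup that is not non-abelian
simple, and let $N$ be a minimal normal subgroup of $K$. If $N=K$, then $K$ has
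prime order $s$, and $p$ has order $r$ modulo $s$. Comparing eigenvalues on $V$
and $\Lambda^2V$ gives $p^a+p^b\equiv1\pmod s$ with $0<a<b<r$. Thus $s$ divides
$p^r-1$ and $\Delta_r$.

If $N\neq K$, then $N$ is reducible and non-scalar. By Clifford's theorem, $N$
is an elementary abelian $s$-group with $s\mid p-1$, and it acts by $r$ distinct
non-trivial characters $\chi_0,\dots,\chi_{r-1}$. We number them so that some
element of $K$ permutes them cyclically. The ESQ property gives
$\chi_0=\chi_a\chi_b$ with $0<a<b<r$. So the dual of $N$ is a non-zero
$\F_s[X]$-module annihilated by $X^r-1$ and $1-X^a-X^b$. These polynomials have
a common root, and again $s$ divides $p^r-1$ and $\Delta_r$.

Finally, a non-abelian irreducible subgroup of $\GL_r(p)$ is absolutely
irreducible because $r$ is prime.
\end{proof}

If $\Delta_r$ is even, then condition~(iii) holds for all odd $p$. We show that
this is rare. The counting argument is of the kind used by von zur Gathen and
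Shparlinski~\cite{GS} and by Voloch~\cite{V}.

\begin{lemma}\label{odd}
The integer $\Delta_r$ is odd for $r=13,17,43,71$, and for all primes $r$
outside a set of relative density zero.
\end{lemma}

\begin{proof}
Suppose that $\xi\in\overline\F_2$ satisfies~\eqref{rel}, and let $k$ be the
order of $2$ modulo $r$. Multiply the polynomials $1+X^\nu+X^{j\nu}\in\F_2[X]$,
where $\nu$ runs through representatives of the cosets of $\langle2\rangle$ in
$\F_r^\times$. The product vanishes at every primitive $r$th root of unity and
takes the value $1$ at $1$. It is therefore congruent to $1+X+\dots+X^{r-1}$
modulo $X^r-1$. Counting terms gives $r\leq3^{(r-1)/k}$. This fails for
$r=13,17,43,71$, where $k=12,8,14,35$.

Next set $h=\lfloor\sqrt r\rfloor$ and $m=\lfloor kh/(2r)\rfloor$. Some coset
$t\langle2\rangle$ contains a set $A$ of $m$ odd integers between $1$ and $h$.
Choose $\theta\in\langle\xi\rangle$ with $\theta^t=\xi$. As
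$1+\xi^{2^i}\in\langle\xi\rangle$ for all $i$, we have
$1+\theta^a\in\langle\xi\rangle$ for all $a\in A$. The polynomials
$\prod_{a\in S}(1+X^a)$, for $S\subseteq A$, are distinct. Indeed, given two of
them, cancel the common factors $1+X^a$ and evaluate at a primitive $a$th root
of unity, where $a$ is the largest remaining exponent. Their degrees are at
most $mh<k$, and $\theta$ has degree $k$ over $\F_2$. So their values at
$\theta$ are distinct, and $2^m\leq r$. Hence $k=O(\sqrt r\log r)$.

On the other hand, Erd\H os and Murty~\cite{EM} proved that, for any function
$\epsilon(r)\to0$, almost all primes $r$ satisfy $k\geq r^{1/2+\epsilon(r)}$.
Thus $k\geq\sqrt r(\log r)^2$ for almost all $r$.
\end{proof}

\section{ESQ-modules from projective spaces}\label{proj}

Let $n\geq2$, let $q$ be a prime power, and let
$\chi\colon\F_q^\times\to\F^\times$ be a character. Let $M_\chi$ be the
$\F\,\SL_n(q)$-module spanned by symbols $[x]$, for $0\neq x\in\F_q^n$, subject
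to $[tx]=\chi(t)[x]$. It has dimension $(q^n-1)/(q-1)$, and its dual is
$M_{\chi^{-1}}$. The invariant products on $M_\chi$ are the maps
$[x][y]=\sum_{\langle z\rangle}f(x,y,z)[z]$, where $f$ is $\SL_n(q)$-invariant and
\begin{equation}\label{hom}
 f(ax,by,cz)=\chi(abc^{-1})f(x,y,z)\qquad(a,b,c\in\F_q^\times).
\end{equation}
For odd $q$ let $\eta$ be the quadratic character, with $\eta(0)=0$. Let $U$ be
the submodule of the permutation module $M_1$ consisting of the vectors with
coefficient sum zero. Both $M_\eta$ and $U$ are defined over $\F_p$. If $n=2$,
then $U$ is the Steinberg module. It is irreducible exactly when
$p\nmid q+1$, by~\cite{St}. In that case $M_1=\F\oplus U$ and $U$ is self-dual.

\begin{lemma}\label{sym}
\textup{(a)} Suppose that $n\geq3$ or $q\equiv1\pmod4$. Then the restriction to
$U$ of an invariant trilinear form on $M_1$ is symmetric in its first two
arguments.

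\textup{(b)} Suppose that $n=2$, that $\chi\neq1$, and that some $i\in\F_q$
satisfies $i^2=-1$ and $\chi(i)=1$. Then every invariant product on a direct
summand of $M_\chi$ is commutative.
\end{lemma}

\begin{proof}
If $x,y$ is a basis of $\F_q^2$ and $i^2=-1$, then the map $g\colon x\mapsto iy$,
$y\mapsto ix$ lies in $\SL_2(q)$. Any three distinct points of the projective
line have the form $\langle x\rangle,\langle y\rangle,\langle x+y\rangle$.

(a) The invariant forms on $M_1$ are spanned by the characteristic functions of
the orbits on triples of points. An orbit on triples of distinct points is
stable under swapping the first two entries. For $n=2$ this is shown by $g$.
For $n\geq3$ the two orbits consist of the collinear and the non-collinear
triples. The remaining orbits have the shapes $(P,P,P)$, $(P,P,Q)$, $(P,Q,P)$
and $(Q,P,P)$. On $U$, each of the last three forms is the negative of the
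first, which is symmetric.

(b) A product on a direct summand extends to $M_\chi$, so it suffices to show
that $f(x,y,z)=f(y,x,z)$. If $x$ and $y$ are dependent, this follows
from~\eqref{hom}. Let $x,y$ be a basis. Applying $\diag(t,t^{-1})$ with
$\chi(t)\neq1$ shows that both sides vanish when $z$ is a multiple of $x$ or
$y$. Otherwise we may rescale so that $z=x+y$, and $g$ gives
$f(x,y,z)=f(iy,ix,iz)=\chi(i)f(y,x,z)$.
\end{proof}

The function used in the next proof is classical: it is the orientation of
triples of points associated with the Paley tournament.

\begin{theorem}\label{line}
Let $n=2$, let $q$ be odd, and suppose that $p\nmid q+1$. Then $U$ is ESQ if
and only if $q\equiv3\pmod4$.
\end{theorem}

\begin{proof}
Invariant forms on $U$ extend to $M_1$, so Lemma~\ref{sym}(a) deals with
$q\equiv1\pmod4$. Let $q\equiv3\pmod4$, and set
\[
 f(x,y,z)=\eta\bigl(\det(x,y)\det(y,z)\det(z,x)\bigr).
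\]
This depends only on the points $\langle x\rangle,\langle y\rangle,\langle
z\rangle$, and defines a non-zero invariant trilinear form on $M_1$. The form
is alternating because $\eta(-1)=-1$. If $y,z$ is a basis, then
$f(uy+z,y,z)=\eta(u)\eta(\det(y,z))$ and $f(y,y,z)=0$. Summing over $u\in\F_q$
shows that the sum of all points lies in the radical of the form. Hence the
form is non-zero on $U$.
\end{proof}

\begin{theorem}\label{plane}
Let $n\geq3$, $p\nmid q$ and $\chi\neq1$. Then $M_\chi$ is irreducible. It is
ESQ if and only if $n=3$, $q\equiv3\pmod4$ and $\chi=\eta$.
\end{theorem}

\begin{proof}
Let $T$ be the group of transvections fixing a given hyperplane pointwise. It
permutes the points outside the hyperplane regularly. So each non-trivial
character of $T$ occurs once in $M_\chi$, and the normalizer of $T$ permutes
these characters transitively. Thus $T$ is non-trivial on exactly one
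composition factor. The conjugates of $T$ generate $\SL_n(q)$, so all other
factors are trivial. As $\chi\neq1$, neither $M_\chi$ nor its dual has a
non-zero fixed vector. Therefore $M_\chi$ is irreducible.

Let $f\neq0$ be invariant and satisfy~\eqref{hom}. If $x,y,z$ lie in a proper
subspace, then every scalar $t$ is induced on this subspace by an element of
$\SL_n(q)$. Hence $f(x,y,z)=\chi(t)f(x,y,z)$, and $f(x,y,z)=0$. So $n=3$ and $f$
is supported on bases. Applying $\diag(t,1,t^{-1})$ gives $\chi(t)^2=1$, so
$\chi=\eta$. Then $f$ is a multiple of $\eta(\det(x,y,z))$. Conversely this
function is invariant and satisfies~\eqref{hom}. It is antisymmetric in $x,y$
exactly when $\eta(-1)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$\textup{(a)}]
The existence statements follow from Theorems~\ref{line} and~\ref{plane} and
Lemma~\ref{red}. If $(p,r)$ is not admissible, then $r$ has no prime divisor
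$q$ with $q\equiv3\pmod4$ and $q\not\equiv-1\pmod p$. These primes have density
$\delta=(p-2)/(2p-2)\geq1/4$. Brun's sieve \cite[Theorem~2.2]{HR} bounds the
number of such $r\leq x$ by $O_p(x/(\log x)^\delta)$.
\end{proof}

\section{Simple ESQ-groups of prime degree less than $p$}\label{large}

We first treat two further families of modules. The next lemma is a case of the
Clebsch--Gordan rule. We prove it directly because we need it for a finite
group and without assuming that $p>2m$.

\begin{lemma}\label{binary}
If $4\mid m$ and $0<m<p-1$, then the $m$th symmetric power of the natural
$\F\,\SL_2(p)$-module is not ESQ.
\end{lemma}

\begin{proof}
The module is self-dual and is spanned by the powers $x^m$ with $x\in\F^2$.
Evaluating an invariant trilinear form at $(x^m,y^m,z^m)$ gives an
$\SL_2(p)$-invariant polynomial $f(x,y,z)$, homogeneous of degree $m$ in each
vector. Let $y_0,z_0$ be the standard basis. Invariance under diagonal matrices
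shows that $f((a,b),y_0,z_0)$ involves only monomials $a^ib^{m-i}$ with
$p-1\mid 2i-m$. So it is a multiple of $(ab)^{m/2}$.

Set $D=\det(x,y)\det(y,z)\det(z,x)$. For a suitable scalar $c$, the polynomial
$f-cD^{m/2}$ vanishes when $(y,z)=(y_0,z_0)$. By invariance and homogeneity it
vanishes whenever $y,z$ is a basis of $\F_p^2$. A non-zero binary form of degree
$m$ has fewer than $p$ projective zeros. Applying this to $y$ and then to $z$
gives $f=cD^{m/2}$. This is symmetric since $m/2$ is even.
\end{proof}

Let $n\geq3$ be odd, and let $\mu\leq\F_{q^2}^\times$ have order $q+1$. For
$g\in\SU_n(q)$ let $d(g,t)$ be the dimension of the $t$-eigenspace of $g$. The
function $\omega(g)=-(-q)^{d(g,1)}$ is a complex character, whose constituents
are the Weil characters. Those of degree $(q^n+1)/(q+1)$ are
\begin{equation}\label{weil}
 \zeta(g)=\sum_{t\in\mu}\alpha(t)\,\frac{1-(-q)^{d(g,t)}}{q+1},
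\end{equation}
where $\alpha$ is a non-trivial character of $\mu$; see
\cite[Section~4]{TZ97}.

\begin{lemma}\label{unitary}
Let $n\geq3$ be odd and coprime to $q+1$. If $(q^n+1)/(q+1)\equiv1\pmod4$, then
the complex module $V$ affording~\eqref{weil} is not ESQ.
\end{lemma}

\begin{proof}
Suppose that $V$ is ESQ, and first let $n\geq5$. Then $\zeta$ is a constituent
of $\omega^2$, which is the permutation character on $\F_{q^2}^n$. So the
stabilizer of some vector of $\F_{q^2}^n$ has a non-zero fixed vector in $V$.
This stabilizer contains a naturally embedded $\SU_2(q)$. On that subgroup
$q^{2-n}\omega$ takes the value $q^2$ once, the value $-q$ on $q^2-1$ elements,
and the value $1$ on the other $q^3-q^2-q$ elements. These values sum to zero,
so there is no fixed vector, a contradiction.

Now let $n=3$, so that $q\equiv0,1\pmod4$. Let $B=QT$ be the upper triangular
Borel subgroup, where $|Q|=q^3$ and $T$ consists of the matrices
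$\diag(a,a^{q-1},a^{-q})$. The centre $Z$ of $Q$ has order $q$, and
$\zeta(u)=1-q$ for $1\neq u\in Z$. Hence the eigenspaces $V_\psi$ of $Z$ have
$\dim V_1=1$ and $\dim V_\psi=q$ for $\psi\neq1$. The irreducible characters of
$Q$ that are non-trivial on $Z$ have degree $q$, and $T$ is transitive on the
characters $\psi\neq1$. So $V'=\bigoplus_{\psi\neq1}V_\psi$ is an irreducible
$B$-module. Let $\lambda$ be the character of $B$ on $V_1$.

The $V_1$-component of the product is a non-zero alternating form $\beta$, with
$\beta(xg,yg)=\lambda(g)\beta(x,y)$ for $g\in B$. By $Z$-invariance, $V_\psi$
pairs only with $V_{\psi^{-1}}$. So $V_1$ lies in the radical, and $\beta$ is
non-degenerate on $V'$. Fix $\psi\neq1$.

For $1\neq t\in\mu$ the element $g_t=\diag(t,t^{-2},t)$ centralizes $Z$, and
$t\neq t^{-2}$. By~\eqref{weil},
\[
 \zeta(g_t)=\alpha(t)^{-2}+(1-q)\alpha(t),\qquad
 \zeta(g_tu)=\alpha(t)^{-2}+\alpha(t)\quad(1\neq u\in Z).
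\]
Thus $\lambda(g_t)=\alpha(t)^{-2}$, and $g_t$ has trace $-\alpha(t)$ on both
$V_\psi$ and $V_{\psi^{-1}}$. The pairing between these spaces gives
$\alpha(t)=\alpha(t)^{-2}\alpha(t)^{-1}$, so $\alpha^4=1$. As $\alpha\neq1$ and
$4\nmid q+1$, we obtain $q\equiv1\pmod4$ and $\alpha(-1)=-1$.

Choose $i\in\F_q$ with $i^2=-1$, and set $h=\diag(i,1,-i)\in T$. It inverts $Z$,
so it has trace zero on $V'$. Since $\pm i\notin\mu$, we get
$\lambda(h)=\zeta(h)=1$. The form $\gamma(x,y)=\beta(x,yh)$ on $V_\psi$ is
non-degenerate, and $\gamma(y,x)=-\gamma(xh^2,y)$. As $\dim V_\psi=q$ is odd,
$h^2$ has determinant $-1$ on $V_\psi$. But $h^2=g_{-1}$ is an involution with
trace $-\alpha(-1)=1$ on $V_\psi$. Its determinant there is
$(-1)^{(q-1)/2}=1$, a contradiction.
\end{proof}

\begin{theorem}\label{simple}
Let $r\equiv1\pmod4$ be a prime with $r<p$. If a minimal irreducible
ESQ-subgroup $K$ of $\GL_r(p)$ is non-abelian simple, then $K\cong\PSL_3(q)$,
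where $q\equiv3\pmod4$ and $r=q^2+q+1$.
\end{theorem}

\begin{proof}
Let $V=\F^r$. It is irreducible for $K$ and reducible for all proper subgroups.

Suppose first that $p\nmid|K|$. Then $V$ is the reduction of an irreducible
complex ESQ-module. The irreducible characters of prime power degree of simple
groups are listed in \cite[Theorem~1.1]{MZ} and~\cite{BBO}. For a prime degree
$r\equiv1\pmod4$ the possibilities are:
\begin{enumerate}
\item $K=A_{r+1}$, with the deleted permutation module up to an automorphism;
\item $K=\PSL_2(q)$ and $r\in\{q,\,q+1,\,(q-1)/2,\,(q+1)/2\}$;
\item $K=\PSL_n(q)$, with $n$ an odd prime and $r=(q^n-1)/(q-1)$;
\item $K=\PSU_n(q)$, with $n$ an odd prime, $n\nmid q+1$ and $r=(q^n+1)/(q+1)$;
\item $K=\PSp_{2n}(q)$, with $n\geq2$, $q$ odd and $r=(q^n\pm1)/2$.
\end{enumerate}
In (3)--(5), $V$ is a Weil module by~\cite{TZ96}. In~(3) this means that
$V\cong M_\chi$ with $\chi\neq1$.

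Minimality excludes (1) and~(5), since the subgroups $\PSL_2(r)$ and
$\PSL_2(q^n)$, respectively, are irreducible. It also excludes $r=(q-1)/2$
in~(2), where a Borel subgroup is irreducible. Theorem~\ref{line} excludes
$r=q$. If $r=q+1$, then $q$ is even and $V\cong M_\chi$ with $\chi\neq1$. If
$r=(q+1)/2$, then $q\equiv1\pmod8$ and $V$ is a summand of $M_\eta$.
Lemma~\ref{sym}(b) excludes both cases, and Lemma~\ref{unitary} excludes~(4).
In case~(3), Theorem~\ref{plane} gives the conclusion.

Suppose now that $p$ divides $|K|$. We use the theorem of Blau and
Zhang~\cite{BZ}, in the form \cite[Theorem~2.1]{GHT}. For a simple group and a
prime degree $r\equiv1\pmod4$ with $r<p$, it says that either $K$ has Lie type
in characteristic $p$, or $r=p-2$ and $K$ is $A_p$ or $\PSL_n(q)$ with
$p=(q^n-1)/(q-1)$. We exclude these in turn.

Let $K$ have Lie type in characteristic $p$. Since $r$ is prime, Steinberg's
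tensor product theorem lets us assume that $V=L(\lambda)$ with $\lambda$
restricted. We recall a standard estimate. As $p\geq7$, Premet's
theorem~\cite{Pr} shows that $L(\lambda)$ has the same set of weights as the
complex module with highest weight $\lambda$. Restricting the latter to a
principal $\mathfrak{sl}_2$ gives
$r\geq1+\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle$. Let $\beta^\vee$ be
the highest coroot and $\rho$ the half-sum of the positive roots. There is an
increasing chain of $\langle\rho,\beta^\vee\rangle$ coroots from a simple coroot
on which $\lambda$ is positive up to $\beta^\vee$. Hence
$\langle\lambda+\rho,\beta^\vee\rangle\leq r<p$. By the linkage principle the
Weyl module is irreducible, so the complex module also has dimension $r$.

By Gabber's theorem (\cite[Theorem~1.6]{Ka}; see also \cite[Theorem~2.1]{FZ}),
an irreducible module of odd prime dimension $r\neq7$ for a simple complex Lie
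algebra is a module for $\mathfrak{sl}_2$ or, up to duality, the natural module
for $\mathfrak{sl}_r$ or $\mathfrak{so}_r$. So $K$ is $\PSL_2(p^f)$,
$\Omega_r(p^f)$, $\SL_r(p^f)$ or $\SU_r(p^f)$. The last three contain
$\Omega_r(p)$, and all four contain the image of $\SL_2(p)$ on the $(r-1)$th
symmetric power of its natural module. This contradicts Lemma~\ref{binary}.

So $r=p-2$, and $p\equiv3\pmod4$. If $K=A_p$, then $V$ is the non-trivial
composition factor of the permutation module \cite{Ja,JLPW}. It is irreducible
for $A_{p-1}$, contrary to minimality.

Finally let $K=\PSL_n(q)$. As $p\geq7$ and $p\equiv3\pmod4$, it is not a Fermat
prime, so $n\geq3$. By~\cite{GT}, $V$ is the non-trivial composition factor of
$M_1$. It is self-dual and is a quotient of $U$. Hence $U$ has a non-zero
invariant trilinear form that is antisymmetric in its first two arguments.

A point stabilizer has order prime to $p$, so $M_1$ is projective. Thus $U$ is
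the Heller translate $\Omega(\F)$, and $U^{\otimes3}$ is $\Omega^3(\F)$ up to
projective summands. Let $P$ be a Sylow $p$-subgroup, which is a Singer
subgroup of order $p$. Its normalizer induces the automorphism $u\mapsto u^q$,
of order $n\geq3$. This acts on the $1$-dimensional space $H^3(P,\F)$ as
$q^{\pm2}\neq1$, so $H^3(K,\F)=0$. Therefore every homomorphism
$U^{\otimes3}\to\F$ factors through a projective module. Projective modules are
injective, so our form extends to an invariant form on $M_1$. This contradicts
Lemma~\ref{sym}(a).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$\textup{(b,d)}]
Conditions (i)--(iii) are sufficient by part~(a) and Theorem~\ref{solvable}.
Suppose that $p>r$ and $(p,r)$ is admissible. Then $r\neq2$, since
$\dim\Lambda^2V\geq\dim V$. If $r\equiv3\pmod4$, then (i) holds. If
$r\equiv1\pmod4$, then (ii) or (iii) holds by Theorems~\ref{solvable}
and~\ref{simple}. This proves~(b).

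By Lemma~\ref{odd}, almost all primes $r\equiv1\pmod4$ have $\Delta_r$ odd and
are not of the form $q^2+q+1$. For such $r$, part~(b) and Dirichlet's theorem
show that the primes $p$ with $(p,r)$ not admissible have density
\[
 \prod_{s\mid\Delta_r}\left(1-\frac{\gcd(r,s-1)}{s-1}\right),
\]
where $s$ runs over primes. Each factor is positive because $s-1$ is even.
\end{proof}

This argument applies to $r=17$. In view of Theorem~\ref{main}(e), $17$ is the
least $r>5$ such that $(p,r)$ fails to be admissible for infinitely many $p$.

\section{Simple ESQ-groups in a fixed characteristic}\label{fixed}

When $p$ is small compared with $r$ there is no list of the irreducible modules
of dimension $r$, so we count dimensions instead. For complex representations
a count of this kind was made by Liebeck and Shalev~\cite{LiSh}.

By a \emph{natural} module we mean the non-trivial composition factor of the
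permutation module of an alternating group, or a twist of the natural module of
a classical group in characteristic $p$. A natural module $V$ of prime
dimension $r\geq7$ is not ESQ. Indeed, in the classical case $\Lambda^2V$ is
irreducible. In the alternating case it is irreducible for the symmetric
group~\cite{Pe}, so its constituents have dimension at least $r(r-1)/4>r$.

\begin{lemma}\label{sparse}
Fix $p$. At most $x^{1/2+o(1)}$ primes $r\leq x$ are dimensions of non-natural
irreducible $\F K$-modules, where $K$ is a non-abelian simple group other than
$\PSL_2(q)$ with $p\nmid q$.
\end{lemma}

\begin{proof}
We may ignore finitely many groups $K$.

Let $K=A_n$. The module is a constituent of an irreducible $S_n$-module
$D^\lambda$ of dimension $r$ or $2r$. For large $n$ we have
$\dim D^\lambda\geq n(n-5)/2$ by~\cite{Ja}, so $n=O(\sqrt x)$. After tensoring
with the sign module if necessary, $\dim D^\lambda\geq2^{(n-\lambda_1)/2}$ by
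\cite[Theorem~5.1]{GLT}. Thus $n-\lambda_1=O(\log x)$, which leaves
$\exp(O(\sqrt{\log x}))$ partitions for each $n$.

Let $K$ have Lie type in characteristic $p$. Then $r=\dim L(\lambda)$ with
$\lambda$ restricted. Groups of bounded rank give finitely many $r$, so let $K$
be classical of large rank $n$. Then $r\geq n^2/2$ by \cite[Theorem~5.1]{Lu},
so $n=O(\sqrt x)$. Fix a subdiagram of type $A_{n-1}$. The nodes of it at which
$\lambda$ is non-zero cut $\{1,\dots,n\}$ into intervals of lengths
$n_1,\dots,n_k$. The $S_n$-orbit of $\lambda$ consists of weights, so
\[
 x\geq\frac{n!}{n_1!\cdots n_k!}\geq\max\bigl\{k!,\ 2^{\,n-\max n_i}\bigr\}.
\]
Hence $k=o(\log x)$, and the parts other than a largest one have sum at most
$\log_2x$. For given $n$ and $k$ this leaves at most
$k\binom{\lfloor\log_2x\rfloor}{k-1}p^k=x^{o(1)}$ weights $\lambda$.

Let $K$ have Lie type of rank $n$ over $\F_q$, where $p\nmid q$. The bounds of
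Landazuri and Seitz~\cite{LaSe} give $r\geq cq^{\max\{n,2\}}$ for an absolute
constant $c>0$, except that for Suzuki groups we use $r\geq cq$. So there are
$O(\sqrt x)$ groups to consider, each with $n=O(\log x)$ and
$\log|K|=O((\log x)^2)$. Only $x^{1/2+o(1)}$ primes divide their orders, so we
may assume that $r\nmid|K|$.

Write $K=G/Z(G)$ with $G$ of simply connected type, and let $G^*$ be the dual
group. By~\cite{BM}, there is a semisimple $p'$-element $s\in G^*$ such that
the ordinary characters in the block of our module lie in Lusztig series
$\mathcal E(G,st)$, with $t$ a $p$-element commuting with $s$. Their degrees,
and hence $r$, are divisible by the part of $|G^*:C_{G^*}(s)|$ prime to $q$. As
$r\nmid|K|$, this part is $1$. An element whose class has prime power size lies
in the solvable radical~\cite{Kaz}. So $s=1$, and the block is unipotent.

The number of irreducible Brauer characters in unipotent blocks is bounded for
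exceptional types \cite{GH91,GH97}. Since $p$ is odd, for symplectic and
orthogonal types, and for the general linear and unitary groups, it equals the
number of unipotent characters \cite{GH91,GH97}. This is $\exp(O(\sqrt n))$.
Passing to a special linear or unitary group multiplies the number by at most
$n+1$. So each $K$ gives $x^{o(1)}$ values of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$\textup{(c)}]
Let $r\geq7$ be a prime such that $(p,r)$ is admissible and (i)--(iii) fail. By
Theorem~\ref{solvable}, some non-abelian simple group $K$ has an irreducible
ESQ-module $V$ of dimension $r$ over $\F$. It is not natural, so by
Lemma~\ref{sparse} we may assume that $K=\PSL_2(q)$ with $p\nmid q$. Then $r$
is $q$, $q\pm1$ or $(q\pm1)/2$. If $r=q$, then $V$ is the Steinberg module and
$p\nmid q+1$. Theorem~\ref{line} then gives~(i), a contradiction. If $r=q\pm1$,
then $q$ is a power of $2$. Otherwise $2r+1$ or $2r-1$ is a prime power. By
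Brun's sieve~\cite{HR}, these cases give $O(x/(\log x)^2)$ primes $r\leq x$.
\end{proof}

\section{UCS $p$-groups with small generator number}\label{small}

We begin with the three pairs mentioned in the introduction.

\begin{theorem}\label{examples}
None of $(3,13)$, $(3,71)$ and $(11,43)$ satisfies any of the conditions
\textup{(i)--(iii)}. The first two are not admissible, and the third is
admissible.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) clearly fail. By Hadamard's inequality, every prime
divisor of $\Delta_r$ is at most $3^{r/2}$. According to~\cite{BLSTW}, the
numbers $(3^{13}-1)/2$ and $(3^{71}-1)/2$ are prime, and
\[
 11^{43}-1=2\cdot5\cdot1416258521793067\cdot42534656091583268045915654719
\]
is a factorization into primes. The four large primes exceed the respective
bounds, and Lemma~\ref{odd} deals with the prime $2$. Also $5$ is a primitive
root modulo $43$. So $1+X+\dots+X^{42}$ is irreducible over $\F_5$, and
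$5\nmid\Delta_{43}$. Thus (iii) fails in each case.

The character table of $\PSU_3(7)$ in~\cite{Atlas} shows that its rational
character of degree $43$ is a constituent of its own exterior square. As
$11\nmid|\PSU_3(7)|$, this character is afforded by an irreducible ESQ-module
over $\F_{11}$.

For the other two pairs, by Theorem~\ref{solvable}, we need only consider
absolutely irreducible modules over $\F_3$ for simple groups. We use the tables
of modules of small dimension in \cite{HM,Lu}. In dimension $71$ there are only
natural modules, and these are not ESQ.

In dimension $13$ the modules for $\PSU_3(4)$, $\PSp_4(5)$ and $J_2$ cannot be
written over $\F_3$. The other non-natural modules belong to $\PSL_2(13)$,
$\PSL_2(25)$, $\PSp_6(3^f)$, $A_7$ and $A_8$. Theorem~\ref{line} excludes the
first group. For the second, $M_\eta$ is self-dual with two non-isomorphic
self-dual composition factors. So it is their direct sum, and
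Lemma~\ref{sym}(b) applies. For $\PSp_6(3^f)$ the composition factors of
$\Lambda^2V$ have dimensions $21$ and $57$. For $A_7$ the Brauer character of
$V$ takes the values $13,1,-1,-2,-1$ on elements of orders $1,2,4,5,7$. That of
$\Lambda^2V$ takes the values $78,-6,0,3,1$. By~\cite{JLPW}, its constituents
have degrees $1,1,6,10,10,10,10,15,15$. So neither of these modules is ESQ.
Finally, the module for $A_8$ restricts to the one for $A_7$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$\textup{(e)}]
Part~(a) covers the multiples of $3$ and $7$, and also $r=11,13$ when $p\neq3$.
The pair $(3,13)$ is not admissible by Theorem~\ref{examples}. The pair $(3,11)$
satisfies~(iii), since $23$ divides both $3^{11}-1$ and $\Delta_{11}$; see
\cite[Table~1]{GPS}. For $r=10$ take the Lie algebra $\mathfrak{so}_5(\F_p)$.
For $r=8,16$ apply Lemma~\ref{red}(b). If $p\neq5$, then $(p,4)$ is admissible
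by \cite[Theorem~1(d)]{GPS}, and $\mathfrak{sl}_3(\F_5)$ shows that $(5,8)$ is
admissible.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$\textup{(f)}]
We count the $5$-dimensional algebras $L$ of Lemma~\ref{red}(c). By
\cite[Theorem~18]{GPS}, they exist only if $p^5\equiv1\pmod{11}$, which we now
assume. Moreover $\Aut(L)$ has an irreducible subgroup that is cyclic of order
$11$ or non-abelian of order $55$. In both cases an element of order $11$ has
eigenvectors $e_i\in L\otimes\F$ with eigenvalues $\varepsilon^{3^i}$, where
$\varepsilon$ has order $11$ and $i$ is read modulo $5$.

Modulo $11$ we have $3^i+3^{i+1}\equiv3^{i-1}$, while $3^i+3^{i+2}$ is not a
power of $3$. So $e_ie_{i+1}=c_ie_{i-1}$ and $e_ie_{i+2}=0$. The product is
surjective, so all $c_i$ are non-zero. Replacing $e_i$ by $t_ie_i$ multiplies
$c_i$ by $t_it_{i+1}/t_{i-1}$. This endomorphism of $(\F^\times)^5$ has an
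exponent matrix of determinant $\pm11$, so it is surjective with kernel of order
$11$. Hence $L\otimes\F$ is isomorphic to the algebra $A$ with all $c_i=1$.

We determine $\Gamma=\Aut(A)$. For $x=\sum x_ie_i$ we have
\[
 xe_1=x_0e_4-x_2e_0,\qquad xe_2=x_1e_0-x_3e_1,\qquad xe_4=x_3e_2-x_0e_3.
\]
So multiplication by $x$ has $\pm x_0^2x_1$ and $\pm x_0^2x_3$ among its
$3\times3$ minors. By cyclic symmetry, it has rank at most $2$ if and only if
$x$ is a multiple of some $e_i$. Thus $\Gamma$ is monomial. A permutation that
preserves the rule $\{i,i+1\}\mapsto i-1$ is a rotation. Hence $\Gamma$ is the
non-abelian group of order $55$ generated by its diagonal subgroup of order
$11$ and the shift $e_i\mapsto e_{i+1}$.

The Frobenius automorphism of $\F$ fixes the shift and raises diagonal matrices
to the $p$th power. Since $p$ is a power of $3$ modulo $11$, it acts on $\Gamma$
as an inner automorphism. By Galois descent, the $\F_p$-forms of $A$ correspond
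to the conjugacy classes of $\Gamma$, and their automorphism groups are the
corresponding centralizers. There are seven classes, with centralizers of orders
$55,11,11,5,5,5,5$. The group of order $55$ is absolutely irreducible. A group
of order $11$ is irreducible over $\F_p$ if and only if $p\not\equiv1\pmod{11}$.
A subgroup of order $5$ fixes a non-zero vector. This gives one algebra $L$ if
$p\equiv1\pmod{11}$, and three otherwise.
\end{proof}

\end{document}
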